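# The Expurgated Exponent Is Universally Attainable on Gaussian Intersymbol Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal decoders for Gaussian intersymbol interference (ISI) channels are known to attain the random coding exponent. At a fixed rate, this exponent grows logarithmically with the signal-to-noise ratio, whereas the expurgated exponent of a receiver that knows the channel grows linearly. We show that the receiver need not know the channel to close this gap. A single sequence of codes and decoders attains the larger of the two exponents, simultaneously for every absolutely summable impulse response and every variance of the white noise. This holds at every rate and for any number of antennas. Without expurgation, almost every random code universally attains the typical random code exponent derived for maximum-likelihood decoding. We also show that the frequency domain maximum mutual information decoder is confined to logarithmic growth, as is every scheme that attains the random coding exponent for all noise spectra.

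## I. Introduction

A receiver must often decode without knowing the channel. The basic question of universal decoding is how much reliability it then loses relative to the maximum-likelihood (ML) decoder. For Gaussian ISI channels, the question has been answered for the error probability averaged over a random code ensemble. That average, however, can be dominated by rare bad codewords, which a designer would remove. This paper asks whether the much higher reliability of good codes also survives when the channel is unknown.

For discrete memoryless channels, Goppa [1] introduced the maximum mutual information (MMI) decoder, and Csiszár and Körner [2] proved that it attains the random coding exponent. Ziv [3] treated finite-state channels, and Merhav [4] treated Gaussian channels with deterministic interference. Feder and Lapidoth [5] gave a general construction that covers Gaussian ISI channels (see also [6]). Huleihel and Merhav [7], whose paper is our starting point, proposed an easily evaluated frequency domain metric of the MMI type. Recently, Elkayam and Feder [8] treated multiple-antenna ISI channels with unknown noise covariance. In all these works, the benchmark is the random coding exponent.

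Better exponents are available when the channel is known. Shannon [9] and Gallager [10] derived expurgated bounds for Gaussian channels, and Merhav [11] bounded the exponent of the typical random code on colored Gaussian channels. Csiszár and Körner [12, Sec. V] asked when their universal decoder attains the expurgated exponent. Tamir and Merhav [13] reported affirmative answers for discrete memoryless channels, using decoders based on empirical mutual information. For a fixed codebook on a frequency-selective channel, Shayevitz and Feder [14] studied quadratic decoders that improve on the generalized likelihood ratio test. To our knowledge, no universal scheme was known to attain the expurgated exponent over the family of ISI channels.

In this paper, we give such a scheme. The decoder has the competitive minimax form of Feder and Merhav [15]: it adds to the log-likelihood of each candidate channel the exponent promised for that channel. In general, such a decoder attains only a fraction of the promised exponents, as happens in erasure decoding [16]. Our main contribution is an inequality showing that nothing is lost here. The inequality uses the whiteness of the noise, and we prove that some such assumption is necessary. In particular, the frequency domain MMI decoder does not attain the expurgated exponent.

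The paper is organized as follows. Section II presents the model and the results, and Section III outlines the main proof. Sections IV and V contain the proofs. The appendices treat a scalar inequality and multiple antennas.

## II. Model Formulation and Main Results

Consider the real channel
$$
y_t=\sum_{i=0}^{t}h_ix_{t-i}+w_t,\qquad t=0,\dots,n-1,\tag{1}
$$
where $\sum_{i\ge0}|h_i|<\infty$ and $\{w_t\}$ is white Gaussian noise of variance $\sigma^2>0$. Neither the transmitter nor the receiver knows $\{h_i\}$ or $\sigma^2$. Let $H(\omega)=\sum_ih_ie^{-j\omega i}$, fix a continuous input spectrum $P(\omega)>0$ on $[0,\pi]$, and put
$$
u(\omega)=P(\omega)|H(\omega)|^2/\sigma^2 .
$$

Codewords are specified in the frequency domain. Let $\ell=L=\lfloor\sqrt{(n-1)/2}\rfloor$ and $N=L\ell$. Divide bins $1,\dots,N$ of the unitary discrete Fourier transform (DFT) into $L$ consecutive bands of $\ell$ bins, and let $\omega_b=2\pi b\ell/n$. We write $\langle\cdot\rangle$ for the average over $\omega\in[0,\pi]$ or over the bands, according to the context.

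A codeword is a tuple $\mathbf x=(\mathbf x_1,\dots,\mathbf x_L)$ with $\mathbf x_b\in\mathbb C^\ell$ and $\|\mathbf x_b\|^2=\ell$. The transmitted signal has DFT $\sqrt{P(\omega_b)}\,\mathbf x_b$ on band $b$, the conjugate values on the mirror bins, and zero elsewhere. Its power tends to $\langle P\rangle$.

Call a codeword *admissible* if its last $\lceil\sqrt n\rceil$ time samples have total energy at most $n^{3/4}$. Let $\mu$ be the uniform distribution on the product of the $L$ spheres, conditioned on admissibility. By Markov's inequality, the conditioning event has probability $1-O(n^{-1/4})$.

A code of rate $R>0$ has $M=\lceil e^{NR}\rceil$ codewords. A scheme *attains* the exponent $E$ if its error probability is at most $e^{-N(E-o(1))}$. Since $N\sim n/2$, rates and exponents should be halved to obtain nats per real channel use.

Let $\gamma(a)=a-1-\log a$ and $J(\rho)=-\log(1-\rho^2)$, and define
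$$
E_0(\lambda,u)=\inf_{p\ge0,\,a>0}\Big\{(p-\sqrt u)^2+\gamma(a)+\lambda\log\Big(1+\frac{p^2}{a}\Big)\Big\},
\qquad
F(u)=\min_{0\le\rho<1}\Big\{\frac{u(1-\rho)}2+J(\rho)\Big\}.
$$
For $T\ge R$, let
$$
E_r(R,u)=\max_{0\le\lambda\le1}\big\{\langle E_0(\lambda,u)\rangle-\lambda R\big\},\tag{2}
$$
$$
E_x(R,T,u)=\max_{\theta\ge1}\big\{\theta\langle F(u/\theta)\rangle-(\theta-1)T\big\}-R,\tag{3}
$$
$$
E(R,T,u)=\max\{E_r(R,u),\,E_x(R,T,u)\}.
$$
Here $E_r$ is the random coding exponent and $E_x(R,R,u)$ is the expurgated exponent, both for the input spectrum $P$. The function $E_x(R,2R,u)$ is the bound of [11] on the ML exponent of the typical random code, shown there to be tight at low rates.

We now describe the decoder. Let $\mathbf y_b$ be the DFT of the output on band $b$. A *diagonal channel* $\phi=(G_1,\dots,G_L,\sigma^2)$ is
$$
\mathbf y_b=G_b\mathbf x_b+\mathbf w_b,\qquad b=1,\dots,L,\tag{4}
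$$
with $G_b\in\mathbb C$ and independent $\mathbf w_b\sim\mathcal{CN}(0,\sigma^2I)$. Denote its density by $W_\phi$, and let $u^\phi_b=|G_b|^2/\sigma^2$. The decoder with threshold $T$ selects the codeword that maximizes
$$
U(\mathbf x,\mathbf y)=\sup_\phi\Big\{\frac1N\log W_\phi(\mathbf y|\mathbf x)+E(R,T,u^\phi)\Big\}.\tag{5}
$$
The value $+\infty$ is allowed, and ties count as errors.

**Theorem 1.** Fix $R>0$ and $P$.

(a) There are codes of rate $R$ and thresholds $T_n\to R$ such that, on every channel (1), the maximal error probability of the decoder (5) attains $E(R,R,u)$.

(b) There are thresholds $T_n\to2R$ with the following property. If the codewords are drawn independently from $\mu$, then almost surely, on every channel (1) simultaneously, the average error probability of the decoder (5) attains $E(R,2R,u)$.

The codes and the thresholds do not depend on the channel.

To see the size of the gain, let $h\neq0$ and $\sigma^2\to0$. Taking $p=\sqrt u$ and $a=1$ shows that
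$$
E_r\le C(u):=\langle\log(1+u)\rangle=O(\log\sigma^{-2}).
$$
Taking $\theta=\theta_0/\sigma^2$ in (3), with $\theta_0$ small, shows that $E_x$ is at least a positive constant times $\sigma^{-2}$. Thus the gain is unbounded at every fixed rate. For example, when $u\equiv10^3$ and $R=2$, the exponent in part (a) is $35.1$, while $E_r=4.5$.

The metric (5) depends only on the quantities $\|\mathbf y_b\|^2$ and $|\mathbf x_b^*\mathbf y_b|$. Once $\sigma^2$ and the parameter $\lambda$ or $\theta$ are fixed, its optimization splits into $L$ scalar concave problems in the variables $|G_b|$. Below the critical rate, a closed-form rule suffices (Remark 1). As usual, the decoder searches over all codewords. We do not determine the low-rate reliability function, which is open even for a known channel.

The next result explains why the MMI principle cannot give Theorem 1. A *colored* diagonal channel is (4) with gain $G(\omega_b)$ and noise variance $\sigma^2(\omega_b)$ in band $b$, where $G$, $\sigma^2$ and $1/\sigma^2$ are bounded and piecewise continuous. For such a channel, $u=|G|^2/\sigma^2$. The *frequency domain MMI decoder* maximizes $\sum_bJ\big(|\mathbf x_b^*\mathbf y_b|/(\|\mathbf x_b\|\|\mathbf y_b\|)\big)$.

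**Theorem 2.** Suppose that a sequence of codes of rate $R$ and decoders attains $E_r(R,u)$, in average error probability, on every colored diagonal channel. Then on each of these channels,
$$
\limsup_{n\to\infty}-\frac1N\log P_e\le C(u)+R.\tag{6}
$$
The frequency domain MMI decoder, used with the codes of Theorem 1, obeys (6) on every channel (1).

Finally, let (1) have $n_t$ inputs and $n_r$ outputs, with matrix taps and with noise that is white in time and across outputs. Let $\mathbf x_b$ be an $n_t\times\ell$ matrix with $\mathbf x_b\mathbf x_b^*=\ell I$, let $G_b$ be an $n_r\times n_t$ matrix, and put $N=n_rL\ell$. Let $u_1\ge\dots\ge u_{n_t}$ be the eigenvalues of $PH^*H/\sigma^2$ (or of $G_b^*G_b/\sigma^2$), and let $\langle f(u)\rangle$ be the average of $n_r^{-1}\sum_if(u_i)$.

**Theorem 3.** With these conventions, Theorem 1 holds for all $n_t$ and $n_r$.

## III. Proof Outline

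We first treat the diagonal channel. Suppose that $\mathbf x$ is sent and that the output confuses it with a competitor $\mathbf x'$. This event has a cost $A$, namely the divergence of the noise plus the unlikelihood of having such a competitor in the code. The same output could also arise from $\mathbf x'$ over a different channel, at a cost $A'$. The key fact, Lemma 3, is that the two costs cannot both be below the exponents promised for their channels.

There are three cases. If both channels are promised $E_r$, the usual MMI argument applies. If both are promised $E_x$, the claim follows from the parallelogram law and
$$
g^2+g'^2-2\rho gg'\ge(1-\rho)(g^2+g'^2).
$$
This says that, for a given correlation magnitude $\rho$, letting the competitor choose its own gains does not bring the two decision balls into contact.

The mixed case is the main difficulty, because the first two cases call for different decision rules. We use the MMI argument to bound the residual noise level, and the parallelogram law then reduces the claim to a scalar inequality.

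Two moment computations turn Lemma 3 into a finite-length error bound that is uniform over all diagonal channels. The code enters this bound only through a packing quantity, as in the discrete construction of [12]. Hence the expurgation does not depend on the channel. A change of measure then transfers the bound to (1).

## IV. Proof of Theorem 1

The Gram matrix of $(\mathbf x_b,\mathbf x'_b,\mathbf y_b)$, divided by $\ell$, is the covariance of a circular Gaussian triple $(X_b,X'_b,Y_b)$ in which $X_b$ and $X_b'$ have unit variance. A *configuration* is any list of $L$ such triples with nonsingular covariances. All mutual informations below are averaged over the bands.

Let $\rho_b=|\mathbb E\,X_b\overline{X'_b}|$. Let $v_1$, $v_2$ and $v_{12}$ be the geometric means over $b$ of the conditional variances of $Y_b$ given $X_b$, given $X'_b$, and given both. Then $I(X;X')=\langle J(\rho)\rangle$, and by the chain rule
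$$
I(X';XY)=\langle J(\rho)\rangle+\log\frac{v_1}{v_{12}},\qquad
I(X;X'Y)=\langle J(\rho)\rangle+\log\frac{v_2}{v_{12}}.\tag{7}
$$
For a diagonal channel $\phi$, write $g_b=|G_b|$, $u=u^\phi$ and $E=E(R,T,u)$, and define
$$
q=\langle\mathbb E|Y-GX|^2\rangle,\qquad
D=\frac q{\sigma^2}-1-\log\frac{v_1}{\sigma^2},\qquad
A=D+[I(X';XY)-R]_+ .
$$
Thus $D$ is the conditional divergence of the law of $Y$ given $X$ from the channel. For a second channel $\phi'$, the primed quantities are defined with $X$ and $X'$ interchanged.

The minimizer $s=s(u)$ in the definition of $F$ satisfies
$$
u=\frac{4s}{1-s^2},\qquad F(u)=\frac{2s}{1+s}+J(s).\tag{8}
$$
We put $d(u)=\frac{2s}{1+s}-\log(1+s)$, so that $F(u)=d(u)-\log(1-s)$.

**Lemma 1.**

(a) For $\lambda\ge0$, $D+\lambda I(X;Y)\ge\langle E_0(\lambda,u)\rangle$. Hence $D+[I(X;Y)-R]_+\ge E_r$.

(b) $E_0(\lambda,u)\le d(u)-\lambda\log(1-s(u))$, and $E_0(1,u)=F(u)$.

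(c) With $\bar v_{12}=\langle\operatorname{Var}(Y|X,X')\rangle\ge v_{12}$,
$$
q+q'\ge2\bar v_{12}+\tfrac12\langle g^2+g'^2-2\rho gg'\rangle .
$$

*Proof.* (a) In each band, write $Y=\sigma pX+Z$, with $Z$ independent of $X$ and of variance $\sigma^2a$. The band contributes $|p-G/\sigma|^2+\gamma(a)$ to $D$ and $\log(1+|p|^2/a)$ to $I(X;Y)$. Now use $|p-G/\sigma|\ge\big||p|-\sqrt u\big|$.

(b) The choice $a=1+s$, $p^2=s(1+s)/(1-s)$ gives the inequality, and with it $E_0(1,u)\le F(u)$. Conversely, for any $(p,a)$ and $\rho=p^2/(p^2+a)$, the objective defining $E_0(1,u)$ equals
$$
\frac{u(1-\rho)}2+J(\rho)+\frac{1+\rho}2\Big(\sqrt u-\frac{2p}{1+\rho}\Big)^2+\gamma\Big(\frac a{1+\rho}\Big)\ \ge\ F(u).
$$

(c) Let $\hat Y=\mathbb E[Y|X,X']$. Then
$$
q+q'=2\bar v_{12}+\big\langle\mathbb E|\hat Y-GX|^2+\mathbb E|\hat Y-G'X'|^2\big\rangle
\ge2\bar v_{12}+\tfrac12\big\langle\mathbb E|GX-G'X'|^2\big\rangle,
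$$
and $\mathbb E|GX-G'X'|^2\ge g^2+g'^2-2\rho gg'$. ∎

The mixed case needs the following scalar inequality, proved in Appendix A.

**Lemma 2.** Let $s\in[0,1)$ and $g^2=4s/(1-s^2)$ with $g\ge0$. There are $\alpha,\kappa\ge0$, with $\kappa=0$ if $s=0$, such that $d(u)\le\alpha u+\kappa$ for all $u\ge0$, and
$$
\tfrac12(g^2+g'^2-2\rho gg')-\alpha g'^2\ \ge\ \frac{2s}{1+s}+2J(s)-2J(\rho)+e^\kappa-1\tag{9}
$$
for all $g'\ge0$ and $\rho\in[0,1)$.

We can now prove the key fact.

**Lemma 3.** Let $0<R\le T$. For every configuration with $I(X;X')\le T$ and every pair $\phi,\phi'$, either $A\ge E$ or $A'\ge E'$.

*Proof.* Suppose that $A<E$ and $A'<E'$. Put
$$
\Delta=T-\langle J(\rho)\rangle\ge0,\qquad v=v_{12}e^{\Delta}.
$$
By (7),
$$
D+I(X';XY)=\frac q{\sigma^2}-1-\log\frac v{\sigma^2}+T,\tag{10}
$$
and this quantity is at most $A+R$. The same holds for the primed quantities, with the same $v$. We will also use the following fact: for $c>0$,
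$$
x\mapsto x\big(1+\log(c/x)\big)\ \text{ increases on }(0,c]\text{ and has maximum }c.\tag{11}
$$

*Case 1: $E=E_r$ and $E'=E'_r$.* By Lemma 1(a),
$$
D+[I(X';Y)-R]_+\le A<E_r\le D+[I(X;Y)-R]_+ ,
$$
so $I(X';Y)<I(X;Y)$. In the same way, $A'<E'_r$ gives
$$
I(X;Y)<I(X';Y),\tag{12}
$$
a contradiction.

*Case 2: $E=E_x$ and $E'=E'_x$.* Since $\theta F(u/\theta)\le u(1-\rho)/2+\theta J(\rho)$ and $\langle J(\rho)\rangle\le T$,
$$
E_x\le\langle u(1-\rho)/2\rangle+\langle J(\rho)\rangle-R.\tag{13}
$$
Combining $A<E_x$ with (10), (13) and (11) gives
$$
q-\tfrac12\langle(1-\rho)g^2\rangle<\sigma^2\Big(1+\log\frac{v_{12}}{\sigma^2}\Big)\le v_{12}.
$$
Adding the primed version, we obtain $q+q'<2v_{12}+\frac12\langle(1-\rho)(g^2+g'^2)\rangle$. This contradicts Lemma 1(c), because $2gg'\le g^2+g'^2$.

*Case 3.* Otherwise, by symmetry, we may assume that $E=E_x>E_r$ and $E'=E'_r>E'_x$. In particular, (12) holds.

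Let $\theta$ be a maximizer in (3) for the channel $\phi$. By Lemma 1(b), the value at $\theta=1$ is at most $E_r$, so $\theta>1$. Multiplying $Y,G,G',\sigma,\sigma'$ by a common constant changes none of $A,A',E,E'$. We may therefore assume that $\theta\sigma^2=1$, so that $\sigma^2<1$ and $u/\theta=g^2$.

Put $s_b=s(g_b^2)$ and $r=\langle2s/(1+s)\rangle$. The derivative of $\theta F(u/\theta)$ with respect to $\theta$ is $J(s(u/\theta))$. Stationarity and (8) thus give
$$
\langle J(s)\rangle=T,\qquad \langle F(g^2)\rangle=r+T,\qquad E=\frac r{\sigma^2}+T-R.
$$
By (10), the assumption $A<E$ implies
$$
q-r<\sigma^2\Big(1+\log\frac v{\sigma^2}\Big).\tag{14}
$$

We claim that $v<1$. Otherwise (11) and (14) give $q-r<1+\log v$. Let $\tilde D$ be the divergence $D$ for the channel with gains $G$ and noise variance $1$. Applying (10) and Lemma 1(a),(b) to that channel,
$$
\tilde D+I(X';XY)=q-1-\log v+T<r+T=\langle F(g^2)\rangle\le\tilde D+I(X;Y).
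$$
Hence $I(X';Y)<I(X;Y)$, contrary to (12). This proves the claim. From (14) and (11) we also have
$$
q<r+v.\tag{15}
$$

We turn to $\phi'$. By Lemma 1(b), $E'_r$ is at most the maximum over $\lambda\in[0,1]$ of the affine function
$$
\langle d(u')\rangle+\lambda\big(\langle-\log(1-s(u'))\rangle-R\big).
$$
Its value at $\lambda=1$ is $\langle F(u')\rangle-R\le E'_x<E'_r$. Therefore $E'_r\le\langle d(u')\rangle$.

Let $(\alpha_b,\kappa_b)$ be the constants of Lemma 2 for $s_b$. Using the primed version of (10) and $T\ge R$,
$$
\frac{q'}{\sigma'^2}-1-\log\frac v{\sigma'^2}\le A'<\langle d(u')\rangle\le\frac{\langle\alpha g'^2\rangle}{\sigma'^2}+\langle\kappa\rangle .
$$
By (11) with $c=ve^{\langle\kappa\rangle}$, it follows that
$$
q'<\langle\alpha g'^2\rangle+ve^{\langle\kappa\rangle}.\tag{16}
$$

Adding (15) and (16), and using Lemma 1(c), we get
$$
\big\langle\tfrac12(g^2+g'^2-2\rho gg')-\alpha g'^2\big\rangle<r+2(v-v_{12})+v\big(e^{\langle\kappa\rangle}-1\big).
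$$
Since $v<1$, we have $v-v_{12}=v(1-e^{-\Delta})\le\Delta=\langle J(s)-J(\rho)\rangle$. By Jensen's inequality, $v(e^{\langle\kappa\rangle}-1)\le\langle e^\kappa-1\rangle$. The resulting inequality contradicts the average of (9) over the bands. ∎

We next apply Lemma 3 to the decoder.

**Lemma 4.** Suppose that $(\mathbf x,\mathbf x',\mathbf y)$ defines a configuration with $I(X;X')\le T$, and that $U(\mathbf x',\mathbf y)\ge U(\mathbf x,\mathbf y)$. Then $A\ge E$ for every $\phi$.

*Proof.* Suppose first that $I(X;X'Y)\ge R$. Note that
$$
N^{-1}\log W_\phi(\mathbf y|\mathbf x)=-D-\log(\pi ev_1).
$$
By (5), for each $\epsilon>0$ there is $\phi'$ with
$$
E'-D'-\log v_2\ge E-D-\log v_1-\epsilon .
$$
By (7), this reads $D+I(X';XY)-E\ge D'+I(X;X'Y)-E'-\epsilon$. Hence $A-E\ge A'-E'-\epsilon$. Together with Lemma 3, this gives $A-E\ge-\epsilon$.

Suppose now that $I(X;X'Y)<R$, so that $I(X;Y)<R$. In each band, let $X''$ be a conditionally independent copy of $X$ given $Y$. Then
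$$
I(X;X'')\le I(X'';XY)=I(X;X''Y)=I(X;Y)<R.
$$
Apply Lemma 3 to $(X,X'',Y)$ with $\phi'=\phi$. Both costs equal $D$, so $A\ge D\ge E$. ∎

We are ready for the finite-length bound. Let $\beta=1-3/\ell$. For a code $\{\mathbf x^1,\dots,\mathbf x^M\}$, let $I_{mm'}$ be the value of $I(X;X')$ for the pair $(\mathbf x^m,\mathbf x^{m'})$, and put
$$
\Phi_m=\sum_{m'\ne m}e^{\beta NI_{mm'}} .
$$

**Lemma 5.** Let $\ell\ge4$ and $0<R\le T$, and suppose that $I_{mm'}\le T$ for all $m\neq m'$. On every diagonal channel $\phi$, the error probability of the decoder (5) for message $m$ satisfies
$$
P_m\le\ell^{2L}\big(1+\ell^Le^{-\beta NR}\Phi_m\big)\,e^{-\beta NE(R,T,u^\phi)}.\tag{17}
$$

*Proof.* The Gram matrices are almost surely nonsingular. By Lemma 4, the indicator of an error is at most
$$
e^{\beta N(D-E)}\Big(1+\sum_{m'\ne m}e^{\beta N(I(X';XY)-R)}\Big).\tag{18}
$$
Decompose $\mathbf w_b$ into its component along $\mathbf x^m_b$ and the orthogonal remainder. Then
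$$
D=\langle\xi/\ell+\gamma(\eta/\ell)\rangle,
$$
where the $\xi_b\sim\mathrm{Gamma}(1)$ and $\eta_b\sim\mathrm{Gamma}(\ell-1)$ are independent. Direct integration and $\ell!\ge(\ell/e)^\ell$ give
$$
\mathbb E\,e^{(\ell-3)(\xi_b/\ell+\gamma(\eta_b/\ell))}=\frac{e^{3-\ell}\ell^{\ell}}{27\,(\ell-2)!}\le\ell^2 .
$$

The directions of the remainders are uniform, independent of each other, and independent of $D$. By (7), for each $m'$,
$$
I(X';XY)=I_{mm'}-\langle\log B\rangle,
$$
where $B_b=\operatorname{Var}(Y_b|X_b,X'_b)/\operatorname{Var}(Y_b|X_b)$ depends only on the direction in band $b$ and has the $\mathrm{Beta}(\ell-2,1)$ law. Thus $\mathbb E B_b^{-(\ell-3)}=\ell-2$. Since $\beta N=(\ell-3)L$, the expectation of (18) is at most (17). ∎

It remains to choose the codes and return to the channel (1). For a fixed $\mathbf x$ and a uniform $\mathbf x'$, the variables $1-\rho_b^2$ are independent and $\mathrm{Beta}(\ell-1,1)$, so $\mathbb E(1-\rho_b^2)^{-(\ell-3)}=(\ell-1)/2$. For large $n$, the density of $\mu$ is at most twice the uniform density. Hence, under $\mu$,
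$$
\mathbb E\,e^{\beta NI_{mm'}}\le2\ell^L.
$$

For part (a), draw $2M$ codewords. For some realization, the average of $\Phi_m$ is at most $4M\ell^L$. At least $M$ codewords then have $\Phi_m\le8M\ell^L$, and we keep $M$ of them. Each term of $\Phi_m$ obeys the same bound, so
$$
I_{mm'}\le T_n:=\frac{\log(8M\ell^L)}{\beta N}\to R .
$$

For part (b), draw $M$ codewords. With probability at least $1-2n^{-2}$, the average of $\Phi_m$ is at most $n^2M\ell^L$. In that event,
$$
I_{mm'}\le T_n:=\frac{\log(n^2M^2\ell^L)}{\beta N}\to2R .
$$
By the Borel–Cantelli lemma, this event almost surely occurs for all large $n$. It does not involve the channel.

In both cases $T_n\ge R$, and (17) bounds the relevant error probability by
$$
\exp\{-\beta NE(R,T_n,u^\phi)+O(\sqrt n\log n)\}\tag{19}
$$
for all $\phi$. Now fix a channel (1) and take $G_b=\sqrt{P(\omega_b)}H(\omega_b)$. For fixed $\lambda$ and $\theta$, the band averages in (2) and (3) are Riemann sums of continuous functions. Thus $\liminf_nE(R,T_n,u^\phi)\ge E(R,\lim T_n,u)$.

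Let $\boldsymbol\delta$ be the difference between the noiseless outputs of (1) and of this diagonal channel, both viewed in the time domain. For a transmitted signal $x$, we first replace linear convolution by circular convolution, and then replace $H$ by its value $H(\omega_b)$ on each band. Admissibility gives
$$
\|\boldsymbol\delta\|\le n^{3/8}\sum_i|h_i|+\|x\|\sum_{i>\sqrt n}|h_i|+\|x\|\max_{|\omega-\omega'|\le2\pi\ell/n}|H(\omega)-H(\omega')|=o(\sqrt n),
$$
uniformly over the codewords. If $\mathbb P$ and $\mathbb P'$ are white Gaussian laws of variance $\sigma^2$ whose means differ by $\boldsymbol\delta$, Hölder's inequality gives
$$
\mathbb P(\mathcal A)\le\mathbb P'(\mathcal A)^{1-\epsilon}\exp\{\|\boldsymbol\delta\|^2/(2\epsilon\sigma^2)\}\tag{20}
$$
for every event $\mathcal A$ and every $\epsilon\in(0,1)$. Apply (20) to the error event of each message, using concavity for the average over messages in part (b). Letting $n\to\infty$ and then $\epsilon\to0$ completes the proof of Theorem 1. ∎

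**Remark 1.** A closed-form quadratic rule, of the kind studied in [14], attains $E_x$. Let $c_b=|\mathbf x_b^*\mathbf y_b|/\ell$, define $c_b'$ similarly, and prefer $\mathbf x$ to $\mathbf x'$ when
$$
\sum_{b=1}^L\frac{c_b^2-c_b'^2}{1+\rho_b}>0 .
$$
The minimum over $G$ of $q-\frac12\langle(1-\rho)g^2\rangle$ is $\langle\mathbb E|Y|^2-2c^2/(1+\rho)\rangle$. So if the transmitted $\mathbf x$ is not preferred, some $G'$ satisfies
$$
q'-\tfrac12\langle(1-\rho)g'^2\rangle\le q-\tfrac12\langle(1-\rho)g^2\rangle,
$$
where $G$ is the true gain. Lemma 1(c) then gives $q-\bar v_{12}\ge\frac12\langle(1-\rho)g^2\rangle$.

Now $N(q-\bar v_{12})/\sigma^2$ is $\mathrm{Gamma}(2L)$, being the normalized noise energy in the spans of the pairs $(\mathbf x_b,\mathbf x'_b)$. The pairwise error probability is therefore at most $\ell^{2L}e^{-\beta N\langle u(1-\rho)/2\rangle}$. By (13) and the union bound, selecting the codeword that is preferred to all others satisfies (17) with $E_x$ in place of $E$. By Lemma 1(b), $E_x=E$ whenever $R$ is at most the critical rate $\langle-\log(1-s(u))\rangle$.

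## V. Proof of Theorem 2

Fix a colored diagonal channel $W$, and let $C=C(u)$. By rescaling the bands, we may assume that its noise variance is $1$. Fix $\epsilon>0$ and a small $\alpha>0$, and put $K=C+R+\epsilon$ and $\nu=e^{-K/\alpha}$.

Define a second channel $W'$ as follows. On $[0,\alpha\pi]$, it has gain $1$ and noise variance $\nu$. Elsewhere, it has gain $0$ and noise variance $1+u(\omega)$. Since $J(\rho)\ge-\log(2(1-\rho))$, we have $F(u)\ge\log(u/4)$. Hence the random coding exponent of $W'$ is at least
$$
\alpha F(1/\nu)-R\ge K-\alpha\log4-R>C
$$
when $\alpha$ is small enough.

For two codewords $\mathbf x,\mathbf x'$, let $Q$ be the output law that agrees with $W'(\cdot|\mathbf x')$ on the bands in $[0,\alpha\pi]$ and with $W(\cdot|\mathbf x)$ on the other bands. The formula for the divergence between Gaussian laws gives
$$
\frac1ND(Q\|W(\cdot|\mathbf x))\le K+\alpha(1+\sup|G|)^2+o(1),\qquad
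\frac1ND(Q\|W'(\cdot|\mathbf x'))\le C+o(1).
$$
Under $Q$, both log-likelihood ratios have variance $O(N)$, uniformly in the codewords. By Chebyshev's inequality, every event of $Q$-probability at least $1/2$ has probability at least $e^{-N(K+O(\alpha)+o(1))}$ under $W(\cdot|\mathbf x)$, and at least $e^{-N(C+o(1))}$ under $W'(\cdot|\mathbf x')$.

Take $(\mathbf x,\mathbf x')=(\mathbf x^m,\mathbf x^{m+1})$, with indices modulo $M$. Under $Q$, one of the two events "the decision is not $m$" and "the decision is not $m+1$" has probability at least $1/2$. One of these alternatives holds for at least half of the indices $m$. Consequently,
$$
P_e(W)\ge e^{-N(K+O(\alpha)+o(1))}\qquad\text{or}\qquad P_e(W')\ge e^{-N(C+o(1))}.
$$
The second inequality fails for large $n$, because the scheme attains an exponent larger than $C$ on $W'$. Letting $\alpha\to0$ and $\epsilon\to0$ proves (6).

The MMI decoder errs only if $I(X';Y)\ge I(X;Y)$ for some competitor, and then $A\ge E_r$ by Lemma 1(a). The proof of Lemma 5 therefore shows that, with the codes of Theorem 1, it attains $E_r$ on the diagonal channels (4). Its decisions do not change when the bands are rescaled, so it attains $E_r$ on all colored diagonal channels. Thus it obeys (6) on them. Inequality (20) is symmetric in the two laws and transfers this conclusion to (1). ∎

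## Appendix A: Proof of Lemma 2

Differentiating with respect to $s$ in (8) gives
$$
d'(u)=\frac{(1-s(u))^3}{4(1+s(u)^2)},
$$
which is positive and decreasing. Thus $d$ is increasing and concave, with $d(0)=0$, $d'(0)=1/4$ and $d(\infty)=1-\log2$. Its tangent at $u=16/15$, where $s(u)=1/4$, has slope $27/272<1/10$ and intercept $\frac25-\log\frac54-\frac9{85}<0.071$. Hence $d(u)\le\alpha u+\kappa$ for each of the pairs
$$
(\alpha,\kappa)=(\tfrac14,\,0),\qquad(\tfrac1{10},\,0.071),\qquad(0,\,1-\log2).
$$

Now let $s$ and $g$ be as in the lemma, and put $z=1/(1-s^2)\ge1$. Then
$$
g^2=4\sqrt{z(z-1)},\qquad \frac{g^2}2-\frac{2s}{1+s}-2J(s)=2\gamma(z).
$$
Let $\zeta=\sqrt{z(z-1)}/(1-2\alpha)$. Minimizing first over $g'$ and then over $\rho$,
$$
(\tfrac12-\alpha)g'^2-\rho gg'+2J(\rho)\ge-2\zeta\rho^2+2J(\rho)\ge-2\gamma(\max\{\zeta,1\}).
$$
It therefore suffices to choose one of the three pairs so that
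$$
2\gamma(z)-2\gamma(\max\{\zeta,1\})\ge e^\kappa-1.\tag{21}
$$
Recall that $\gamma$ increases on $[1,\infty)$.

If $z\le4/3$, take the first pair. Then $\zeta=2\sqrt{z(z-1)}\le z$, and (21) holds.

If $4/3<z\le2$, take the second pair. The function $z-\zeta=z-\frac54\sqrt{z(z-1)}$ is decreasing and exceeds $2/9$ at $z=2$. Hence $\max\{\zeta,1\}\le z-2/9$, and the left side of (21) is at least
$$
\tfrac49-2\log\frac z{z-2/9}\ge\tfrac49-2\log\tfrac65>0.079>e^{0.071}-1 .
$$

If $z>2$, take the third pair. Then $\max\{\zeta,1\}\le z-\frac12$, and the left side of (21) is at least
$$
1-2\log\frac z{z-1/2}\ge1-2\log\tfrac43>0.42>\tfrac e2-1 .\qquad∎
$$

## Appendix B: Proof of Theorem 3

Now $X_b$ and $X'_b$ are Gaussian vectors with identity covariance. All divergences, informations and squared errors are summed over the bands and divided by $n_rL$. Define
$$
v_1=\exp\Big\{\frac1{n_rL}\sum_b\log\det\operatorname{Cov}(Y_b|X_b)\Big\},
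$$
and define $v_2$ and $v_{12}$ in the same way. Use the normalized trace for $\bar v_{12}$. For $i=1,\dots,n_t$, let $\rho_{b,i}$, $g_{b,i}$ and $g'_{b,i}$ be the singular values of $\mathbb E X'_bX_b^*$, $G_b$ and $G'_b$, in decreasing order and padded with zeros. Equations (7) and (10) are unchanged. Four steps of Section IV need further justification.

*Lemma 1(a).* By unitary changes of coordinates, we may take $G_b$ to be diagonal. The channel is then a product channel, so the conditional divergence is at least the sum of the divergences of the scalar pairs $(X_{b,i},Y_{b,i})$, $i\le\min\{n_t,n_r\}$. The inputs $X_{b,i}$ are independent, so $I(X_b;Y_b)\ge\sum_iI(X_{b,i};Y_{b,i})$. The scalar statement applies to each pair, and the remaining indices contribute $E_0(\lambda,0)=0$.

*Lemma 1(c).* For matrices of compatible sizes, $|\operatorname{tr}(M_1M_2M_3)|$ is at most the sum of the products of their decreasingly ordered singular values [17, Sec. 3.3]. Therefore
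$$
\mathbb E\|G_bX_b-G'_bX'_b\|^2\ge\sum_i\big(g_{b,i}^2+g_{b,i}'^2-2\rho_{b,i}g_{b,i}g'_{b,i}\big).
$$
The inequality $\bar v_{12}\ge v_{12}$ is the arithmetic–geometric mean inequality for eigenvalues.

*Lemma 3.* Apply Lemma 2 to each index $(b,i)$. At most $n_rL$ indices have $g_{b,i}>0$, and only these can have $\kappa_{b,i}>0$. Their total weight is at most one, so $e^{\langle\kappa\rangle}-1\le\langle e^\kappa-1\rangle$ still holds. The rest of the proof, and the proof of Lemma 4, are unchanged.

*The moment bounds.* Put $k=\ell-2n_t-n_r$ and $\beta=k/\ell$. Gram–Schmidt orthogonalization of the rows gives the following standard decompositions, each into independent variables.

- The divergence in one band is $\xi/\ell+\sum_{i=1}^{n_r}\gamma(\eta_i/\ell)$, where $\xi$ is Gamma with a shape independent of $\ell$, and $\eta_i\sim\mathrm{Gamma}(\ell-n_t-i+1)$.
- The ratio $\det\operatorname{Cov}(Y_b|X_b,X'_b)/\det\operatorname{Cov}(Y_b|X_b)$ is a product of $\mathrm{Beta}(\ell-2n_t-i+1,n_t)$ variables, $i\le n_r$. It depends only on the row space of the noise component orthogonal to $\mathbf x_b$, which is uniform and independent of the divergence.
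- For a uniform competitor, $\prod_i(1-\rho_{b,i}^2)$ is a product of $\mathrm{Beta}(\ell-n_t-i+1,n_t)$ variables, $i\le n_t$.

The shapes of the $\eta_i$ and the first Beta parameters lie in $[k+1,\ell]$, and $\ell-k$ is constant. Hence the exponential moment of order $k$ of the divergence, and the moments of order $-k$ of the two products, are at most $\ell^{c}$ for a constant $c=c(n_t,n_r)$.

Lemma 5 and the choice of the codes thus go through with $\ell^{cL}$ in place of the powers $\ell^L$ and $\ell^{2L}$, and (19) follows. The bound on $\boldsymbol\delta$ holds with operator norms, which completes the proof. ∎
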